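\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\parag}[1]{\par\medskip\noindent{\bf #1} }
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sI}{\mathsf I}
\newcommand{\sE}{\mathsf E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Tr}{Tr}

\title{Endpoint lower bounds for incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that each of $n$ points in the unit square has a line through it, and that no point is within $\delta$ of the line of another point. We prove that $n\lesssim\delta^{-3/2}\log(2/\delta)$. Cohen, Pohoata and Zakharov obtained this with $\delta^{-\varepsilon}$ in place of the logarithm, and the exponent $3/2$ is sharp by a construction of Pohoata. The proof uses a positive definite kernel on the space of point-line pairs.

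For well separated points we remove the logarithm too. As a consequence, any $n$ points in the unit square span a triangle of area $O(n^{-7/6})$. The best previous upper bound for Heilbronn's triangle problem was $n^{-7/6+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Take points $p_1,\dots,p_n\in[0,1]^2$ and lines $\ell_1,\dots,\ell_n$ with $p_j\in\ell_j$. An \emph{incidence at scale $\delta$} is a pair $(j,k)$ with $d(p_j,\ell_k)\le\delta$, and it is \emph{nontrivial} if $j\ne k$. Cohen, Pohoata and Zakharov \cite[Theorem 1.1]{CPZ} showed that a nontrivial incidence exists once $n\ge\delta^{-3/2-\varepsilon}$ and $\delta<\delta_0(\varepsilon)$. Their argument uses compactness and gives no estimate for $\delta_0(\varepsilon)$. Pohoata \cite{Poh} has since found configurations with $n\ge\delta^{-3/2+\varepsilon}$ and no nontrivial incidence. So the exponent is settled, and the factor $\delta^{-\varepsilon}$ remains. We replace it by one logarithm.

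\begin{theorem}\label{thm:main}
Let $0<\delta\le1$, let $p_1,\dots,p_n\in[0,1]^2$, and let $\ell_j$ be a line through $p_j$. Then
\[
\#\{(j,k):d(p_j,\ell_k)\le\delta\}\gtrsim\frac{\delta^{3/2}n^2}{\log(2/\delta)}.
\]
In particular, if there is no nontrivial incidence at scale $\delta$, then $n\lesssim\delta^{-3/2}\log(2/\delta)$.
\end{theorem}

\begin{cor}
For $n\ge2$ there are $j\ne k$ with $d(p_j,\ell_k)\lesssim(\log n/n)^{2/3}$.
\end{cor}

A set of $\delta^{-3/2}$ evenly spread points has spacing about $\delta^{3/4}$. The next theorem bounds the loss in terms of how far the actual spacing falls below this value.

\begin{theorem}\label{thm:sep}
In the setting of Theorem \ref{thm:main}, suppose that the points are $\rho$-separated and that there is no nontrivial incidence at scale $\delta$. Then
\[
n\lesssim\delta^{-3/2}\log^{10}\bigl(2+\delta^{3/4}/\rho\bigr).
\]
\end{theorem}

We can also allow many lines through each point. Let $P\subset[0,1]^2$ be finite, and for $p\in P$ let $L_p$ be a nonempty finite set of lines through $p$. We call this a \emph{$(\delta,s,C_0)$-configuration} if
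\begin{itemize}
\item every arc of length $w\ge\delta$ contains the directions of at most $C_0w^s|L_p|$ lines of $L_p$, and
\item $d(p',\ell)>\delta$ whenever $\ell\in L_p$ and $p'\in P\setminus\{p\}$.
\end{itemize}

\begin{theorem}\label{thm:many}
Let $s\in[0,1)$ and $0<\delta\le 1$.
\begin{enumerate}[label=(\roman*)]
\item Every $(\delta,s,C_0)$-configuration has $|P|\lesssim_s C_0\,\delta^{-(3-s)/2}\log(2/\delta)$.
\item For each $\varepsilon>0$ there are arbitrarily small $\delta$ for which some $(\delta,s,\delta^{-\varepsilon})$-configuration has $|P|\ge\delta^{-(3-s)/2+\varepsilon}$.
\end{enumerate}
\end{theorem}

Part (i) sharpens \cite[Theorem 1.4]{CPZ}, which excludes $|P|=\delta^{-t}$ when $2t+s>3$. Part (ii) shows that this range is optimal for every $s\in[0,1)$. The case $s=0$ of (ii) is Pohoata's theorem.

\subsection{Background on Heilbronn's triangle problem}
Let $\Delta(n)$ be the largest possible area of the smallest triangle spanned by $n$ points in the unit square. The pigeonhole principle gives $\Delta(n)\lesssim1/n$. Roth \cite{Roth51} proved $\Delta(n)=o(1/n)$, Schmidt \cite{Schmidt} improved the rate, and Roth \cite{Roth72} then obtained the first power saving. Koml\'os, Pintz and Szemer\'edi \cite{KPS81} reached $n^{-8/7+o(1)}$. Cohen, Pohoata and Zakharov improved this first to $n^{-8/7-1/2000}$ \cite{CPZ23} and then to $n^{-7/6+o(1)}$ \cite[Theorem 1.8]{CPZ}. In the other direction, the bound $\Delta(n)\gtrsim n^{-2}\log n$ of \cite{KPS82} was recently raised to $n^{-2+c}$ for a small $c>0$ \cite{OAI}.

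\subsection{Application to Heilbronn's triangle problem}
Theorem \ref{thm:sep} removes the factor $n^{o(1)}$ from the upper bound.

\begin{theorem}\label{thm:heilbronn}
Any $n\ge3$ points in the unit square span a triangle of area $O(n^{-7/6})$.
\end{theorem}

As in \cite{CPZ}, we apply the point-line bound to lines through pairs of nearby points. Choosing the pairs greedily supplies the separation.

\begin{proof}
We may assume $n\ge8$. Suppose that all triangles have area at least $\Delta=Gn^{-7/6}$, where $G\ge1$. Remove a closest pair of points, and repeat until $\lfloor n/4\rfloor$ pairs $(p_j,p_j')$ have been removed. At least $n/2$ points are present at each step, so every pair has length at most $r_0=Cn^{-1/2}$. Let $\ell_j$ be the line through $p_j$ and $p_j'$.

Fix $k\ge0$, put $r=2^{-k}r_0$, and consider the $n_k$ pairs with length in $(r/2,r]$. Their points $p_j$ are $r/2$-separated, because each pair was a closest pair when it was removed. Every point other than $p_j,p_j'$ has distance at least $2\Delta/r$ from $\ell_j$. In particular $\Delta/r\le1$ if $n_k>0$. Theorem \ref{thm:sep} with $\delta=\Delta/r$ and $\rho=r/2$ gives
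\[
n_k\lesssim(r/\Delta)^{3/2}\log^{10}\bigl(2+2\Delta^{3/4}r^{-7/4}\bigr)
\lesssim n\,G^{-3/2}\,2^{-3k/2}\log^{10}(2+2^kG).
\]
Summing over $k$ yields $n\lesssim nG^{-3/2}\log^{10}(2+G)$, so $G\lesssim1$.
\end{proof}

\subsection{Frostman regularity over rectangles}
Following \cite{CPZ}, let $\omega=(a,b,c)$ stand for the point $p_\omega=(a,b)$ together with the line $\ell_\omega$ of slope $c$ through it. The $u\times uw\times w$ rectangle centered at $(a_0,b_0,c_0)$ is
\[
\mathbf R=\{(a,b,c):|a-a_0|\le u,\ |b-b_0-c_0(a-a_0)|\le uw,\ |c-c_0|\le w\}.
\]
The central result of that paper, \cite[Theorem 1.9]{CPZ}, states that a set which does not concentrate in such rectangles has the expected number of incidences, up to a factor $\delta^\varepsilon$. We prove it with no loss in $\delta$.

\begin{theorem}\label{thm:frostman}
Let $\alpha,\beta\in[1,2]$ with $\alpha+\beta>3$, let $0<\delta\le1$, and let $C_0\ge1$. Suppose that a finite set $\mathbf X\subset[-1,1]^3$ satisfies
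$|\mathbf X\cap\mathbf R|\le C_0u^\alpha w^\beta|\mathbf X|$
for all $u\times uw\times w$ rectangles with $u,w\le1$ and $uw\ge\delta$. Then
\[
C_0^{-4/(\alpha+\beta-3)}\,\delta|\mathbf X|^2\lesssim
\#\{(\omega,\omega')\in\mathbf X^2:d(p_{\omega'},\ell_\omega)\le\delta\}
\lesssim C_0\,\delta|\mathbf X|^2,
\]
with implied constants depending only on $\alpha$ and $\beta$.
\end{theorem}

\subsection{What remains open}
We do not improve the exponent $7/6$. We also do not know whether the logarithm in Theorem \ref{thm:main} can be deleted for arbitrary configurations, which would give $n\lesssim\delta^{-3/2}$. Going further, to $n=o(\delta^{-3/2})$, would imply the Furstenberg--S\'ark\"ozy theorem on square differences, by a construction of Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ}.

\subsection{Prior work}
We take two things from \cite{CPZ}: the space of point-line pairs, and the idea of using rectangles of all side ratios together. The high-low inequality is due to Roth \cite{Roth72} and, independently, Guth, Solomon and Wang \cite{GSW}. We need a localized $L^2$ form of the version in \cite{CPZ23,CPZ}.

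The new ingredient is Theorem \ref{thm:comp}, which replaces the uniformization and the analysis of branching functions in \cite{CPZ}. It is a positivity argument in the spirit of Delsarte \cite{Del}, and plays the role that Vinh's eigenvalue bound \cite{Vinh} plays over finite fields. The underlying fact is a regularized form of the operator inequality $|\mathfrak p|^a|\mathfrak q|^b+|\mathfrak q|^b|\mathfrak p|^a\ge0$ for momentum and position, in dimension one with $a+b=1$. That inequality is due to Chen and Siedentop \cite{CS}, who extended a result of Lieb. We prove the form we need using Schoenberg's representation of powers of a distance \cite{Schoenberg}.

Examples for the point-line problem were given by Logunov and Zakharov \cite{LZ}, in \cite{HPVZ}, and in \cite{Poh}. Our example for Theorem \ref{thm:many}(ii) is a variant of the last of these. D\k{a}browski, Goering and Orponen \cite{DGO} studied a Hausdorff dimension analogue of Theorem \ref{thm:many}, and Maldague, Wang and Zakharov \cite{MWZ} studied points and lines in $\R^3$.

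\subsection{Paper outline}
We sketch the argument in \S\ref{sec:sketch} and set up coordinates in \S\ref{sec:space}. In \S\ref{sec:two} we state the comparison inequality and the high-low inequality, and in \S\ref{sec:main} we deduce the main results from them. The comparison inequality is proved in \S\ref{sec:comp}. Appendix \ref{sec:misc} contains the proof of the high-low inequality and the example for Theorem \ref{thm:many}(ii).

\subsection{Notation}
We write $A\lesssim B$ for $A\le CB$, where $C$ is absolute unless another dependence is stated, and $A\sim B$ for $A\lesssim B\lesssim A$. A \emph{dyadic number} is one of $1,\frac12,\frac14,\dots$. We put $e(x)=e^{2\pi ix}$ and $g(x)=e^{-\pi x^2}$, so that $g$ is its own Fourier transform.

For real symmetric kernels, $k\succeq k'$ means that $k-k'$ is positive semidefinite on every finite set. By the Schur product theorem, this relation is preserved under pointwise multiplication by a positive semidefinite kernel.

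\section{Proof sketch}\label{sec:sketch}
This section is informal and is not used in the proofs.

\subsection{Positivity}
Choose two of the point-line pairs independently at random. Let $H$ be the horizontal displacement between the points, $S$ the difference of the slopes, and $V$ the height of the second point above the first line. If the distribution of $V$ had nonnegative Fourier transform, then its density near $0$ at scale $\delta$ would be at least its density at scale $1$, and incidences would be plentiful. This is false in general. It becomes true after we weight by $|HS|^{-1/2}$:
\begin{equation}\label{eq:formal}
\operatorname{Re}\E\bigl[|HS|^{-1/2}e(\lambda V)\bigr]\ge0\qquad\text{for all }\lambda.
\end{equation}
Indeed, $|x|^{-1/2}$ is its own Fourier transform. Using this, one can write the left side as an integral of quadratic forms in the kernel
\[
\frac{|x|^{-1/2}+|y|^{-1/2}}{|x-y|^{1/2}}
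=|xy|^{-1/2}\Bigl(1+\frac{|x|^{1/2}+|y|^{1/2}-|x-y|^{1/2}}{|x-y|^{1/2}}\Bigr).
\]
The numerator on the right is the covariance of a fractional Brownian motion, and $|x-y|^{-1/2}$ is positive definite. So the whole kernel is positive definite.

At scale $\delta$ the weight can be cut off at $|HS|\sim\delta$. If the only incidences are trivial, the weighted density of $V$ near $0$ is then about $\delta^{-1}\cdot\delta^{-1/2}/n$. It must be $\gtrsim1$, so $n\lesssim\delta^{-3/2}$. In the actual proof the weight is a sum over rectangles $|H|\le u$, $|S|\le w$ with $uw\ge\delta$. The logarithm is the number of dyadic shapes with $uw\sim\delta$.

\subsection{Removing the logarithm}
For separated points we apply the positivity at a coarse scale $2^{-l}$, where there are few shapes, and pass from $2^{-l}$ to $\delta$ by the high-low inequality. The positivity controls a sum of energies over all scales above $2^{-l}$. Separation confines the high-low errors to a short range of scales below $2^{-l}$. If $n\delta^{3/2}$ is large, the sum of the energies must therefore grow exponentially in $l$. We arrange the argument so that it can only grow polynomially.

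\section{The space of point-line pairs}\label{sec:space}

\subsection{Coordinates}
For $\omega=(a,b,c)$ we regard $\ell_\omega$ as the function $\ell_\omega(x)=b+c(x-a)$. For an ordered pair $(\omega,\omega')$ put
\[
H=a'-a,\qquad S=c'-c,\qquad V=b'-\ell_\omega(a').
\]
Direct computation gives
\begin{gather}
\ell_{\omega'}(x)-\ell_\omega(x)=V+S(x-a'),\label{eq:diff}\\
\begin{aligned}
V(\omega',\omega)&=-V(\omega,\omega')+H(\omega,\omega')S(\omega,\omega'),\\
V(\omega,\omega'')&=V(\omega,\omega')+V(\omega',\omega'')+S(\omega,\omega')H(\omega',\omega'').
\end{aligned}\label{eq:group}
\end{gather}

\subsection{Incidences and energies}
Let $\mu$ be a finitely supported probability measure on $\R^3$. Probabilities and expectations refer to independent $\omega,\omega'$ with law $\mu$. Define
\begin{gather*}
J(u,w;v)=\Pr\bigl[|H|\le u,\ |S|\le w,\ |V|\le v\bigr],\\
\sI(u,w;v)=\frac{J(u,w;v)}{v\sqrt{uw}},\qquad \sE(u,w)=\sI(u,w;uw).
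\end{gather*}
Thus $\sI$ counts incidences at scale $v$ inside $u\times uw\times w$ rectangles, and the \emph{energy} $\sE$ measures how much $\mu$ concentrates in those rectangles.

\begin{lemma}\label{lem:doubling}
For $R\ge1$ and $u,w>0$ we have $J(Ru,Rw;Ruw)\lesssim_RJ(u,w;uw)$.
\end{lemma}

\begin{proof}
Partition $\R^3$ into cells
\[
\{a\in[a_0,a_0+u),\ c\in[c_0,c_0+w/2),\ b-c_0a\in[b_0,b_0+uw/2)\}
\]
of volume $u^2w^2/4$. Two elements of the same cell have $|H|\le u$, $|S|\le w$ and $|V|\le uw$. Hence $\sum_Q\mu(Q)^2\le J(u,w;uw)$.

Call two cells neighbors if they contain, in either order, a pair with $|H|\le Ru$, $|S|\le Rw$ and $|V|\le Ruw$. By \eqref{eq:group}, all neighbors of a given cell lie in a set of volume $O_R(u^2w^2)$, so there are $O_R(1)$ of them. Now sum $\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$ over neighboring cells.
\end{proof}

\subsection{Normalization}\label{sec:norm}
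Let $\Omega=[-\frac12,\frac12]\times[-\frac14,\frac14]\times[-\frac12,\frac12]$. If $\mu$ is supported in $\Omega$, then $|H|,|S|,|V|\le1$, so $\sE(1,1)=1$.

Suppose we are given a finitely supported distribution on pairs $p\in\ell$ with $p\in[-1,1]^2$. After possibly exchanging the axes, the slope lies in $[-1,1]$ with probability at least $1/2$. Condition on this event and apply the map $(x,y)\mapsto(x/2,y/4)$. We call the resulting measure on $\Omega$ the \emph{normalization}. Points that were $\rho$-separated become $\rho/4$-separated. If $d(p',\ell)$ denotes the distance before rescaling, then
\begin{equation}\label{eq:dist}
d(p',\ell)/4\le|V|\le d(p',\ell)/2.
\end{equation}

\section{Two inequalities for incidences}\label{sec:two}
In this section $\mu$ is supported in $\Omega$. Sums over $u,w,v$ run over dyadic numbers. The first inequality has no hypothesis on $\mu$.

\begin{theorem}[Comparison inequality]\label{thm:comp}
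Let $|\sigma|<1/2$ and let $v$ be dyadic. Then
\[
\sum_{uw\ge v}(w/u)^\sigma\,\sE(u,w)\lesssim_\sigma\sum_{uw\ge v}(w/u)^\sigma\,\sI(u,w;v).
\]
The implied constant is uniform for $\sigma$ in compact subsets of $(-\frac12,\frac12)$.
\end{theorem}

Keeping only $u=w=1$ on the left and putting $\gamma=\frac12+\sigma$, we get
\begin{equation}\label{eq:basic}
\sum_{uw\ge v}u^{-\gamma}w^{\gamma-1}J(u,w;v)\gtrsim_\gamma v\qquad(0<\gamma<1).
\end{equation}

The second inequality relates two scales within rectangles of one shape.

\begin{prop}[High-low inequality]\label{prop:hl}
Let $u,w,v_1,v_2$ be dyadic with $v_1,v_2\le uw$. Then
\[
\sI(u,w;v_1)\lesssim\sI(2u,2w;2v_2)+\sum_v\bigl(\sE(u,v/u)\,\sE(v/w,w)\bigr)^{1/2},
\]
where the sum is over $\min(v_1,v_2)\le v\le\max(v_1,v_2)$.
\end{prop}

\section{Proof of main results}\label{sec:main}
In the first three subsections, $v$ is the dyadic number in $(\delta/8,\delta/4]$. By \eqref{eq:dist}, $|V|\le v$ implies an incidence at scale $\delta$.

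\subsection{Proof of Theorem \ref{thm:main}}
Let $\mu$ be the normalization of the uniform distribution on the $n$ pairs, and let $I$ be the number of incidences. Then $J(u,w;v)\le4I/n^2$ for all $u,w$. By \eqref{eq:basic} with $\gamma=1/2$,
\[
v\lesssim\frac I{n^2}\sum_{uw\ge v}(uw)^{-1/2}\lesssim\frac I{n^2}\,v^{-1/2}\log(2/v).\eqno\qed
\]

\subsection{Proof of Theorem \ref{thm:many}(i)}
Choose $p\in P$ uniformly, then choose $\ell\in L_p$ uniformly, and normalize. If $|V|\le v$ then the two points coincide. The hypothesis on directions therefore gives $J(u,w;v)\lesssim C_0w^s/|P|$ for $w\ge v$. Apply \eqref{eq:basic} with $\gamma=(1-s)/2$. Since $\gamma-1+s=-\gamma$,
\[
v\lesssim_s\frac{C_0}{|P|}\sum_{uw\ge v}(uw)^{-\gamma}\lesssim_s\frac{C_0}{|P|}\,v^{-\gamma}\log(2/v).\eqno\qed
\]

\subsection{Proof of Theorem \ref{thm:frostman}}
Constants here depend on $\alpha,\beta$. Put $\sigma=(\alpha-\beta)/2$ and $\kappa=(\alpha+\beta-3)/2>0$. Since $\alpha,\beta\in(1,2]$, we have $|\sigma|<1/2$. Rescale the uniform measure on $\mathbf X$ to $\Omega$ as in \S\ref{sec:norm}. The hypothesis and Lemma \ref{lem:doubling} give
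\[
\sE(u,w)\lesssim C_0u^{\alpha-3/2}w^{\beta-3/2}=C_0(u/w)^\sigma(uw)^\kappa
\]
for $uw\ge\delta$. By monotonicity of $J$ this extends to $uw\ge v$. Hence, for $v\le v'\le uw$,
\[
\bigl(\sE(u,v'/u)\,\sE(v'/w,w)\bigr)^{1/2}\lesssim C_0(u/w)^\sigma(v')^\kappa.
\]
Proposition \ref{prop:hl} with $v_2=uw$ and Lemma \ref{lem:doubling} now show that
\begin{equation}\label{eq:upper}
(w/u)^\sigma\,\sI(u,w;v_1)\lesssim C_0(uw)^\kappa\qquad(v\le v_1\le uw).
\end{equation}
Taking $u=w=1$ and $v_1=4v$ proves the upper bound, by \eqref{eq:dist}.

For the lower bound let $0<\theta\le1$, and split the right side of Theorem \ref{thm:comp} at $uw=\theta$. Use $J(u,w;v)\le J(1,1;v)$ when $uw\ge\theta$, and \eqref{eq:upper} otherwise. This gives
\[
1\lesssim\theta^{-1}\frac{J(1,1;v)}v+C_0\theta^{\kappa/2}.
\]
With $\theta=(c/C_0)^{2/\kappa}$ and $c$ small, we conclude that $J(1,1;v)\gtrsim C_0^{-2/\kappa}v$.\qed

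\subsection{Proof of Theorem \ref{thm:sep}}
After normalizing and changing $n,\delta,\rho$ by constant factors, it suffices to prove the following.

\begin{prop}\label{prop:sep}
There is an absolute constant $W_0\ge8$ with the following property. Let $\delta=2^{-K}$ with $K\ge1$, let $W\ge W_0$ be an integer, and put $\rho=\delta^{3/4}2^{-W/2}$. Let $\mu$ be uniform on $n$ elements of $\Omega$ whose points are $\rho$-separated, and suppose that $|V|>2\delta$ whenever $\omega\ne\omega'$. Then $n\delta^{3/2}\lesssim W^{10}$.
\end{prop}

\begin{proof}
No implied constant below depends on $W_0$. For integers $i,j\ge0$ with $i+j\le l\le K$, put
\[
I_{i,j}(l)=n\delta^{3/2}\,\sI(2^{-i},2^{-j};2^{-l}),\qquad E_{i,j}=I_{i,j}(i+j).
\]
Let $B$ be the maximum of $E_{i,j}/(W+i+j)^{10}$ over $i+j\le K$. Suppose it is attained at $(i_0,j_0)$, and put $m=W+i_0+j_0$. Since $E_{0,0}=n\delta^{3/2}$, it suffices to show that $B\lesssim1$. We may assume $B\ge1$.

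We have $J(u,w;\delta)=J(u,w;2\delta)=1/n$ for all $u,w$. So Theorem \ref{thm:comp} with $\sigma=0$ and $v=\delta$ gives
\[
\sum_{i+j\le K}E_{i,j}\lesssim\sum_{i+j\le K}2^{(i+j-K)/2}\lesssim K.
\]
If $m^5>K/100$, then $B\lesssim K/m^{10}\lesssim1$. From now on assume $m^5\le K/100$. Then $W\le K/100$, so $\delta^{4/5}\le\rho\le\delta^{3/4}$. Put $K_0=\lfloor\log_2(1/\rho)\rfloor$, and note that $3m^5\le K/10\le K_0$.

\parag{Step 1: Consequences of separation.}
Fix $\omega$. If $u\ge v\ge\rho$, the parallelogram $|H|\le u$, $|V|\le v$ contains $O(uv/\rho^2)$ of the points. Since $\delta^{3/2}\rho^{-2}=2^W$, this means
\begin{equation}\label{eq:spacing}
I_{i,j}(l)\lesssim2^{W-(i-j)/2}\qquad(i+j\le l\le K_0).
\end{equation}

Next let $u,w\ge\delta^{1/10}$ and $\delta\le v<\rho$. The parallelogram $|H|\le v/w$, $|V|\le v$ contains $O(1+v/(w\rho))$ points. Also, only $O((v/\delta)^2)$ elements $\omega'$ satisfy $|H|\le u$, $|S|\le v/u$ and $|V|\le v$. To see this, note that by \eqref{eq:diff} their lines are within $3v$ of $\ell_\omega$ at both $x=a-u$ and $x=a+u$. Any two of these lines differ by more than $2\delta$ somewhere in $[a-u,a+u]$, and hence at one of its endpoints. Therefore
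\[
(n\delta^{3/2})^2\,\sE(u,v/u)\,\sE(v/w,w)
\lesssim\Bigl(\frac\delta v\Bigr)^3\Bigl(\frac v\delta\Bigr)^2\Bigl(1+\frac v{w\rho}\Bigr)
\le\frac\delta v+\delta^{1/10}.
\]
The square roots of these bounds sum to $O(1)$ over dyadic $v\ge\delta$. Moreover $n\delta^{3/2}\,\sI(2u,2w;2\delta)\le1$ when $uw\ge\delta$. Proposition \ref{prop:hl} with $v_2=\delta$ thus gives
\begin{equation}\label{eq:shallow}
I_{i,j}(l)\lesssim1+\sum_{k=l}^{K_0}(E_{i,k-i}E_{k-j,j})^{1/2}\qquad(i+j\le l\le K/10).
\end{equation}

\parag{Step 2: Weighted energies.}
Put
\[
\widetilde E_{i,j}=2^{(i-j)/m}E_{i,j},\qquad Z(l)=\sum_{i+j\le l}\widetilde E_{i,j}.
\]
We claim that
\begin{equation}\label{eq:band}
\widetilde E_{i,j}\lesssim B(m+i+j)^{10}\,2^{-|i-j|/m}\qquad(i+j\le K_0).
\end{equation}
If $i-j\le4m$, this follows from the definition of $B$. If $i-j>4m\ge4W$, then \eqref{eq:spacing} gives $E_{i,j}\lesssim2^{-(i-j)/4}$, which suffices because $m\ge8$ and $B\ge1$.

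Let $1\le l\le3m^5$. Theorem \ref{thm:comp} with $\sigma=1/m$ gives
\[
Z(l)\lesssim\sum_{i+j\le l}2^{(i-j)/m}I_{i,j}(l).
\]
There are $O(m^{10})$ terms. Those with $i-j>4m$ are $O(1)$ by \eqref{eq:spacing}. To the others we apply \eqref{eq:shallow}, and obtain
\begin{equation}\label{eq:Z}
Z(l)\lesssim m^{10}+\sum_{k=l}^{K_0}\ \sum_{i+j\le l}\bigl(\widetilde E_{i,k-i}\widetilde E_{k-j,j}\bigr)^{1/2}.
\end{equation}

Index a term of the double sum by $k$, $y=2i-k$ and $y'=k-2j$, and put $r=|y|+|y'|$. Then
\[
r\ge y'-y=2(k-i-j)\ge2(k-l).
\]
For terms with $r\le m^2$ we have $k\le l-1+m^2$, and each of $y,y'$ takes at most $2m^2+1$ values. By the AM--GM inequality these terms contribute at most
$3m^2\bigl(Z(l-1+m^2)-Z(l-1)\bigr)$.

For each $r>m^2$ there are $O(r^2)$ terms. In each of them $m+k\lesssim r^{5/2}$ and $r/m\ge\sqrt r$. By \eqref{eq:band} their total contribution is
\[
\lesssim B\sum_{r\ge1}r^{27}2^{-\sqrt r/2}\lesssim B.
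\]
Thus, for an absolute constant $C_1\ge1$ and $T=C_1(m^{10}+B)$,
\begin{equation}\label{eq:rec}
Z(l-1)\le Z(l)\le T+C_1m^2\bigl(Z(l-1+m^2)-Z(l-1)\bigr).
\end{equation}

\parag{Step 3: Iteration.}
Let $z_t=Z(m+tm^2)$ for $0\le t\le m^3$. By \eqref{eq:rec},
\[
z_{t+1}-T\ge\Bigl(1+\frac1{C_1m^2}\Bigr)(z_t-T)\qquad(0\le t<m^3).
\]
On the other hand, $z_{m^3}\lesssim Bm^{60}$ by \eqref{eq:band}. Hence
\[
z_0-T\le e^{-m/(2C_1)}z_{m^3}\lesssim B.
\]
Finally, $z_0\ge\widetilde E_{i_0,j_0}\ge\frac12Bm^{10}$. So $Bm^{10}\le C_2(m^{10}+B)$ for an absolute constant $C_2$. Choose $W_0$ with $W_0^{10}\ge2C_2$. Since $m\ge W_0$, we get $B\le2C_2$.
\end{proof}

\section{Proof of the comparison inequality}\label{sec:comp}
Fix $\gamma=\frac12+\sigma\in(0,1)$. Constants in this section may depend on $\gamma$, and are uniform for $\gamma$ in compact subsets of $(0,1)$.

\subsection{A positive definite kernel}

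\begin{lemma}\label{lem:psd}
Let $0\le\zeta<1$. For $\bx,\by\in\R^2\setminus\{0\}$ put $q=|\bx|^2+|\by|^2-2\zeta\,\bx\cdot\by$. Then, for some $c=c(\gamma)>0$,
\[
\bigl(|\bx|^{-\gamma}+|\by|^{-\gamma}\bigr)q^{-\gamma/2}\ \succeq\
c\,\zeta^2\bigl(|\bx|^2+|\by|^2\bigr)^{-\gamma/2}q^{-\gamma/2}\ \succeq\ 0.
\]
\end{lemma}

\begin{proof}
For $t>0$ the kernel $e^{-tq}=e^{-t|\bx|^2}e^{-t|\by|^2}e^{2\zeta t\,\bx\cdot\by}$ is positive semidefinite, as one sees by expanding the last factor. Integrating against $t^{\gamma/2}\,dt/t$ shows that $q^{-\gamma/2}\succeq0$. The case $\zeta=0$ gives $(|\bx|^2+|\by|^2)^{-\gamma/2}\succeq0$, and the second assertion follows.

Let $B=|\bx|^\gamma+|\by|^\gamma-q^{\gamma/2}$. Then
\[
\bigl(|\bx|^{-\gamma}+|\by|^{-\gamma}\bigr)q^{-\gamma/2}
=|\bx|^{-\gamma}|\by|^{-\gamma}\bigl(1+Bq^{-\gamma/2}\bigr).
\]
So it suffices to show that
\begin{equation}\label{eq:B}
|\bx|^{-\gamma}|\by|^{-\gamma}B\succeq c\,\zeta^2\bigl(|\bx|^2+|\by|^2\bigr)^{-\gamma/2}.
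\end{equation}
Since $z^{\gamma/2}=c_1\int_0^\infty(1-e^{-tz})\,t^{-\gamma/2}\,dt/t$ with $c_1>0$, we have
\[
B=c_1\int_0^\infty\Bigl[(1-e^{-t|\bx|^2})(1-e^{-t|\by|^2})
+e^{-t|\bx|^2}e^{-t|\by|^2}\bigl(e^{2\zeta t\,\bx\cdot\by}-1\bigr)\Bigr]t^{-\gamma/2}\frac{dt}t.
\]
Expand $e^{2\zeta t\,\bx\cdot\by}-1$ in a power series. Every term in the bracket is then positive semidefinite, and we keep only the quadratic term of the series. In polar coordinates,
\[
2(\bx\cdot\by)^2=|\bx|^2|\by|^2\bigl(1+\cos(2\theta_\bx-2\theta_\by)\bigr)\succeq|\bx|^2|\by|^2.
\]
With $\nu=1-\gamma/2$ and $\phi(z)=z^\nu e^{-z}$, it follows that
\[
|\bx|^{-\gamma}|\by|^{-\gamma}B\succeq c_1\zeta^2\int_0^\infty\phi(t|\bx|^2)\,\phi(t|\by|^2)\,t^{\gamma/2}\frac{dt}t.
\]

Given finitely many $\bx_i$ and real numbers $\xi_i$, set $F(t)=\sum\xi_i\phi(t|\bx_i|^2)$ and $F_0(t)=\sum\xi_ie^{-t|\bx_i|^2}$. The definition of the Gamma function gives
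\[
F_0(t)=\frac1{\Gamma(\nu)}\int_1^\infty F(\theta t)\,(\theta-1)^{\nu-1}\theta^{-\nu}\,d\theta.
\]
In $L^2(t^{\gamma/2}dt/t)$, the function $F(\theta\,\cdot)$ has norm $\theta^{-\gamma/4}\|F\|$. Minkowski's inequality therefore gives $\|F_0\|\lesssim\|F\|$. Since
\[
\|F_0\|^2=\Gamma(\gamma/2)\sum_{i,j}\xi_i\xi_j\bigl(|\bx_i|^2+|\bx_j|^2\bigr)^{-\gamma/2},
\]
this proves \eqref{eq:B}.
\end{proof}

\subsection{From kernels to incidences}
For $\lambda\ne0$ and a kernel $k$ on $\R$, define
\[
Q_\lambda[k]=|\lambda|\;\E\int_\R k(x-a,x-a')\,e\bigl(\lambda\ell_{\omega'}(x)-\lambda\ell_\omega(x)\bigr)\,dx.
\]
If $k\succeq0$, then the expectation of the integrand is nonnegative for each $x$. Thus
\begin{equation}\label{eq:Qpos}
k\succeq0\quad\Longrightarrow\quad Q_\lambda[k]\ge0.
\end{equation}
Our kernels will be mixtures of the Gaussians
\[
k^\lambda_{u,w_1,w_2}(x,y)=g\bigl((x-y)/u\bigr)\,g(\lambda w_1x)\,g(\lambda w_2y).
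\]
These are positive semidefinite when $w_1=w_2$.

\begin{lemma}\label{lem:gauss}
Let $u,w_1,w_2,t>0$ with $w_1\le t(1+1/u)$, and put $w=(w_1^2+w_2^2)^{1/2}$. Then
$\int g(t\lambda)\,Q_\lambda[k^\lambda_{u,w_1,w_2}]\,d\lambda=\E\,G$,
where $G=G(H,S,V)$ satisfies
\[
\frac{\mathbf 1[\,|H|\le u,\ |S|\le w,\ |V|\le t\,]}{wt}\lesssim G\lesssim
\frac{u}{(u+|H|)(w+|S|)}\cdot\frac1{t\,(1+|V|/t)^2}.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:diff} and substitute $z=\lambda(x-a')$. The integral becomes the expectation of
\[
G=g(H/u)\iint g(t\lambda)\,g\bigl(w_1(z+\lambda H)\bigr)\,g(w_2z)\,e(\lambda V+zS)\,dz\,d\lambda.
\]
Completing the square in $z$, and integrating first in $z$ and then in $\lambda$, gives
\[
G=g(H/u)\,\frac{g(S/w)}w\,\frac{g((V-V_0)/\tau)}\tau,
\qquad V_0=\frac{HSw_1^2}{w^2},\quad\tau^2=t^2+\frac{H^2w_1^2w_2^2}{w^2}.
\]
Let $A=(1+|H|/u)(1+|S|/w)$. Since $|H|\le1$, we have $|H|w_1\le t(1+|H|/u)$. Hence $|V_0|\le At$ and $t\le\tau\le2At$.

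On the support of the indicator, $A\le4$, and the lower bound follows. For the upper bound, note that $1+|V|/t\le2A(1+|V-V_0|/\tau)$. So
\[
g\bigl((V-V_0)/\tau\bigr)\lesssim A^2(1+|V|/t)^{-2},
\]
while $g(H/u)g(S/w)\lesssim A^{-3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}
Let $\delta=v/R$, where $R$ is a large power of $2$ that will be chosen in Step 3 in terms of $\gamma$ alone. The constants in Steps 1 and 2 do not depend on $R$.

\parag{Step 1: The kernel.}
For $\lambda\ne0$ and $x,y\in\R$, put $\bx=(\lambda x,1)$, $\by=(\lambda y,1)$, and
\begin{align*}
q_\lambda&=(x-y)^2+\delta^2\bigl(|\bx|^2+|\by|^2\bigr),\\
k_\lambda&=\bigl(|\bx|^{-\gamma}+|\by|^{-\gamma}\bigr)\,q_\lambda^{-\gamma/2}\,g(\delta\lambda x)\,g(\delta\lambda y),\\
k'_\lambda&=\bigl(|\bx|^2+|\by|^2\bigr)^{-\gamma/2}\,q_\lambda^{-\gamma/2}\,g(\delta\lambda x)\,g(\delta\lambda y).
\end{align*}
With $\zeta=(1+\delta^2\lambda^2)^{-1}$ we have $\zeta\lambda^2q_\lambda=|\bx|^2+|\by|^2-2\zeta\,\bx\cdot\by$ and $\zeta^2\ge g(\delta\lambda)$. Lemma \ref{lem:psd} therefore gives
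\begin{equation}\label{eq:dom}
k_\lambda\succeq c\,g(\delta\lambda)\,k'_\lambda\succeq0.
\end{equation}
Define
\[
\cK(t)=\int g(t\lambda)\,Q_\lambda[k_\lambda]\,d\lambda\qquad(t\ge\delta).
\]
Both $k_\lambda$ and $k'_\lambda$ lie between $0$ and $2\delta^{-\gamma}g(\delta\lambda x)$. So $\cK(t)$ is finite, and the interchanges of integration below are justified. By \eqref{eq:Qpos} and \eqref{eq:dom},
\begin{equation}\label{eq:mono}
\cK(t)\le\cK(\delta)\qquad(t\ge\delta).
\end{equation}

For $z>0$ we have $z^{-\gamma}=c_2\int_0^\infty g(rz)\,r^\gamma\,dr/r=c_2\int_0^\infty g(z/u)\,u^{-\gamma}\,du/u$. Apply the first formula to $|\bx|$, $|\by|$ and $(|\bx|^2+|\by|^2)^{1/2}$, and the second to $q_\lambda^{1/2}$. Writing
\[
h=h(u)=\delta\sqrt{1+u^{-2}},\qquad h'=\sqrt{h^2+r^2},\qquad
d\varpi=g(\delta/u)^2\,u^{-\gamma}r^\gamma\,\frac{du}u\frac{dr}r,
\]
we obtain
\begin{equation}\label{eq:mix}
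k_\lambda=c_2^2\iint\bigl(k^\lambda_{u,h,h'}+k^\lambda_{u,h',h}\bigr)\,g(r)\,d\varpi,\qquad
k'_\lambda=c_2^2\iint k^\lambda_{u,h',h'}\,g(r)^2\,d\varpi.
\end{equation}

\parag{Step 2: The weight.}
Put
\[
\Phi=\int_{|H|+\delta}^\infty u^{-\gamma}\bigl(|S|+h(u)\bigr)^{\gamma-1}\frac{du}u,\qquad
\cW(t)=\frac1t\,\E\bigl[\Phi\,\mathbf 1_{|V|\le t}\bigr].
\]
We claim that for $t\ge\delta$,
\begin{equation}\label{eq:KW}
\cW(t)\lesssim\cK(t)\lesssim\frac1t\,\E\bigl[\Phi\,(1+|V|/t)^{-2}\bigr].
\end{equation}
The two summands of $k_\lambda$ in \eqref{eq:mix} contribute equally to $\cK(t)$, as one sees by exchanging $\omega$ with $\omega'$ and $\lambda$ with $-\lambda$. Lemma \ref{lem:gauss} applies to the first summand, with $w_1=h$ and $w=(2h^2+r^2)^{1/2}\sim h+r$.

For the lower bound, restrict to $u\ge|H|+\delta$ and $|S|+h\le r\le2(|S|+h)$. In this region $r\le5$, $g(r)g(\delta/u)^2\sim1$, and $|S|\le w\lesssim|S|+h$. The first inequality in \eqref{eq:KW} follows.

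For the upper bound put $u_0=|H|+\delta$. We have
\[
\int_0^\infty\frac{r^\gamma}{r+h+|S|}\frac{dr}r\lesssim(|S|+h)^{\gamma-1},\qquad
\frac{u\,g(\delta/u)^2}{u+|H|}\lesssim\min(1,u/u_0).
\]
The range $u\ge u_0$ thus contributes $O(\Phi)$ to the weight. Since $h$ is decreasing, the range $u<u_0$ contributes
$\lesssim u_0^{-\gamma}(|S|+h(u_0))^{\gamma-1}\lesssim\Phi$.
This proves \eqref{eq:KW}.

\parag{Step 3: Upper bound for $\cK(\delta)$.}
Decompose the right side of \eqref{eq:KW}, with $t=\delta$, according to the size of $|V|$. Then use the left side of \eqref{eq:KW} together with \eqref{eq:mono}:
\[
\cK(\delta)\lesssim R\,\cW(R\delta)+\sum_{2^j>R}2^{-j}\,\cW(2^j\delta)
\lesssim R\,\cW(v)+R^{-1}\cK(\delta).
\]
Fix $R$ so large that the last term can be absorbed. Then $\delta\sim v$ and $\cK(\delta)\lesssim\cW(v)$.

For dyadic $u\ge v$, let $w(u)$ be the least dyadic number that is at least $\max(|S|,v/u)$. We bound the integral defining $\Phi$ piece by piece.
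\begin{itemize}
\item The part over $(u/2,u]$, for dyadic $u>v$, is $\lesssim u^{-\gamma}w(u)^{\gamma-1}\mathbf 1_{|H|\le u}$.
\item The part over $[\delta,v]$ obeys the same bound with $u=v$.
\item The part over $(1,\infty)$ obeys it with $u=1$, because $h\ge\delta$.
\end{itemize}
Hence $\Phi\lesssim\sum_{uw\ge v}u^{-\gamma}w^{\gamma-1}\mathbf 1[\,|H|\le u,\ |S|\le w\,]$, and so
\begin{equation}\label{eq:Kupper}
\cK(\delta)\lesssim\sum_{uw\ge v}u^{-\gamma}w^{\gamma-1}\frac{J(u,w;v)}v
=\sum_{uw\ge v}(w/u)^\sigma\,\sI(u,w;v).
\end{equation}

\parag{Step 4: Lower bound for $\cK(\delta)$.}
By \eqref{eq:dom} and \eqref{eq:mix},
\[
\cK(\delta)\gtrsim\iint\Bigl(\int g(\sqrt2\,\delta\lambda)\,Q_\lambda[k^\lambda_{u,h',h'}]\,d\lambda\Bigr)g(r)^2\,d\varpi.
\]
Here $Q_\lambda[k^\lambda_{u,h',h'}]\ge0$, so we may shrink the domain and decrease the factor $g(\sqrt2\,\delta\lambda)$. Keep the disjoint regions
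\[
u\in[u_1,2u_1),\quad r\in[r_1,2r_1),\qquad u_1,r_1\text{ dyadic},\quad u_1r_1\ge v.
\]
On such a region $g(r)g(\delta/u)\sim1$ and $r\le h'\le2r$. Also $ur\ge\delta$, so we may replace $g(\sqrt2\,\delta\lambda)$ by $g(2ur\lambda)$. Lemma \ref{lem:gauss} with $t=2ur$ shows that the inner integral is $\gtrsim J(u_1,r_1;u_1r_1)/(u_1r_1^2)$. Therefore
\[
\cK(\delta)\gtrsim\sum_{u_1r_1\ge v}u_1^{-\gamma}r_1^{\gamma-1}\frac{J(u_1,r_1;u_1r_1)}{u_1r_1}
=\sum_{uw\ge v}(w/u)^\sigma\,\sE(u,w).
\]
Together with \eqref{eq:Kupper}, this proves the theorem.\qed

\appendix

\section{Miscellaneous proofs}\label{sec:misc}

\subsection{Proof of the high-low inequality}
Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Let $\Theta(t)=\max(0,1-|t|)$, and put
\[
\mathcal I(v)=\frac1v\,\E\Bigl[\Theta\Bigl(\frac H{2u}\Bigr)\Theta\Bigl(\frac S{2w}\Bigr)\chi\Bigl(\frac Vv\Bigr)\Bigr].
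\]
Then $J(u,w;v)/(4v)\le\mathcal I(v)\le J(2u,2w;2v)/v$. By telescoping and Lemma \ref{lem:doubling}, Proposition \ref{prop:hl} follows once we show that, for $v\le uw$,
\begin{equation}\label{eq:step}
|\mathcal I(v)-\mathcal I(v/2)|\lesssim\frac{\sqrt{uw}}{v^{3/2}}\,J(2u,v/u;2v)^{1/2}J(v/w,2w;2v)^{1/2}.
\end{equation}

\parag{Localization.}
The product $\Theta(H/2u)\Theta(S/2w)$ is the probability that $(a,c)$ and $(a',c')$ lie in the same cell of a randomly translated $2u\times2w$ grid. Fix the grid and a cell with center $(a_0,c_0)$. Let $\nu$ be the image of the part of $\mu$ over this cell under
\[
(a,b,c)\mapsto\Bigl(\frac{a-a_0}u,\ \frac{b-c_0a}{uw},\ \frac{c-c_0}w\Bigr).
\]
This map divides $H,S,V$ by $u,w,uw$ respectively, and $|a|,|c|\le1$ on the support of $\nu$. Define $J_\nu$ as before, using $\nu\times\nu$. Put $\tau=v/(uw)\le1$ and $\psi(t)=\chi(t)-2\chi(2t)$, so that $\int\psi=0$. We will show that
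\begin{equation}\label{eq:cell}
\Bigl|\iint\psi(V/\tau)\,d\nu\,d\nu\Bigr|\lesssim\tau^{-1/2}J_\nu(2,\tau;2\tau)^{1/2}J_\nu(\tau,2;2\tau)^{1/2}.
\end{equation}
Summing over cells by Cauchy--Schwarz and averaging over the grid then gives \eqref{eq:step}.

\parag{An $L^2$ bound.}
Write $p_{\omega'}=(x,y)$, and let $z=b-ca$ be the intercept of $\ell_\omega$. Then $V=y-cx-z$. Let $\varphi$ be $\psi$ or one of its first four derivatives, so that $|\widehat\varphi(\xi)|\lesssim|\xi|^{1/2}$. For bounded, compactly supported $f_1,f_2$,
\[
\int_{\R^4}\varphi\Bigl(\frac{y-cx-z}\tau\Bigr)f_1(x,y)f_2(c,z)
=\tau\iint\widehat\varphi(\tau\lambda)\,\widehat{f_1}(\lambda c,-\lambda)\,\widetilde{f_2}(c,\lambda)\,dc\,d\lambda,
\]
where $\widetilde{f_2}$ is the Fourier transform in the second variable. By Plancherel, $\iint|\widehat{f_1}(\lambda c,-\lambda)|^2|\lambda|\,dc\,d\lambda=\|f_1\|_2^2$. So Cauchy--Schwarz bounds the integral by
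\begin{equation}\label{eq:L2}
O\bigl(\tau^{3/2}\|f_1\|_2\|f_2\|_2\bigr).
\end{equation}

\parag{From measures to functions.}
Every smooth $F$ satisfies
\[
F(t)=\frac1\tau\int_t^{t+\tau}\bigl[F(t')-(t+\tau-t')F'(t')\bigr]\,dt'.
\]
Apply this to $\psi((y-cx-z)/\tau)$ in each of the four variables. Each derivative costs a factor $O(1/\tau)$, which is offset by the factor $t+\tau-t'\le\tau$. It may also produce a factor $x$ or $c$, and these are bounded by $2$. The integral in \eqref{eq:cell} thus becomes a sum of $O(1)$ integrals of the type above, with
\begin{align*}
|f_1(x,y)|&\lesssim\tau^{-2}\,\nu\{(a,b)\in[x-\tau,x]\times[y-\tau,y]\},\\
|f_2(c_1,z)|&\lesssim\tau^{-2}\,\nu\{(c,\,b-ca)\in[c_1-\tau,c_1]\times[z-\tau,z]\}.
\end{align*}
Two elements whose points lie in a common $\tau$-square have $|H|\le\tau$ and $|V|\le2\tau$. Two elements whose (slope, intercept) pairs lie in a common $\tau$-square have $|S|\le\tau$ and $|V|\le2\tau$. Hence
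\[
\|f_1\|_2^2\lesssim\tau^{-2}J_\nu(\tau,2;2\tau),\qquad
\|f_2\|_2^2\lesssim\tau^{-2}J_\nu(2,\tau;2\tau).
\]
With \eqref{eq:L2}, this proves \eqref{eq:cell}.\qed

\subsection{Proof of Theorem \ref{thm:many}(ii)}
The construction in \cite{Poh} uses tangent lines to the parabolas of \cite{HPVZ}, with heights of trace zero in a totally real field. We steepen the parabolas by a factor $q$, which leaves room to tilt each tangent line. The case $q=1$ is essentially Pohoata's example.

Fix a totally real number field of degree $D>\max(1,1/\varepsilon)$, with embeddings $\iota_1,\dots,\iota_D$. Constants below may depend on this field and on $s$. Let $\mathcal B(M)$ be the set of its algebraic integers whose conjugates all lie in $[-M,M]$. By lattice point counting, for $M\ge1/2$ this set has $\sim M^D$ elements, of which $\sim M^{D-1}$ have trace zero. A nonzero $z\in\mathcal B(M)$ has norm at least $1$ in absolute value, so
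\begin{equation}\label{eq:liouville}
|\iota_1(z)|\ge M^{1-D},\qquad\Tr(z^2)\ge D.
\end{equation}
The second inequality follows from AM--GM.

Let $M$ be a large integer, $q=\lceil M^{2s/(1-s)}\rceil$, and $N=qM^2$. Then $q\sim N^s$ and $M\sim N^{(1-s)/2}$. Take the points
\[
(x,\ qx^2+a),\qquad x\in\mathcal B(M),\quad a\in\mathcal B(N),\quad\Tr a=0.
\]
Through each of them take the lines of slope $2qx+t$ with $t\in\mathcal B(q/2)$.

Consider a different point, with parameters $(x',a')$, and put $z=x'-x$. Its height above such a line is
\[
Y=qz^2-tz+a'-a\in\mathcal B(7N).
\]
If $z=0$, then $Y=a'-a\ne0$. If $z\ne0$, then Cauchy--Schwarz and \eqref{eq:liouville} give
\[
|\Tr(tz)|\le\tfrac q2\sqrt{D\Tr(z^2)}\le\tfrac q2\Tr(z^2),
\]
so $\Tr Y>0$. In both cases $Y\ne0$, and hence $|\iota_1(Y)|\ge(7N)^{1-D}$.

Map the configuration to the unit square by
\[
(x,y)\mapsto\Bigl(\frac12+\frac{\iota_1(x)}{2M},\ \frac12+\frac{\iota_1(y)}{4N}\Bigr).
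\]
The slopes become $\iota_1(2qx+t)/(2qM)\in[-2,2]$. So each line is at distance more than $\delta=cN^{-D}$ from every point other than its own, for a small constant $c>0$.

By \eqref{eq:liouville}, the $\sim q^D$ slopes at a given point are $q^{-D}/(2M)$-separated. Since $q^{-D}\sim\delta^s$, the proportion of them with direction in an arc of length $w\in[\delta,1]$ is
\[
\lesssim q^{-D}+Mw\lesssim Mw^s\lesssim\delta^{-1/(2D)}w^s.
\]
Finally,
\[
|P|\sim M^DN^{D-1}\sim\delta^{-(3-s)/2+1/D}.
\]
Since $1/D<\varepsilon$, the claim follows on taking $M$ large.\qed

\end{document}
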